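\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\e}{\mathrm e}
\newcommand{\rmH}{\mathrm H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A direct approach to Sally modules of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases:} Sally module, Hilbert coefficients, reduction number, Rees algebra, Buchsbaum ring.
\endgraf
{\it 2020 Mathematics Subject Classification:} 13A30, 13D40, 13H10.}

\begin{abstract}
A short proof is given of the theorem of Goto, Nishida, and Ozeki on two-generated Sally modules of rank one. If $\e_1(I)=\e_0(I)-\ell_A(A/I)+1$ and the Sally module is not cyclic, taking a greatest common divisor produces an ideal $J\supseteq I$ of reduction number one with $\ell_A(J/I)=1$. The theorem, and its later extension to any number of generators, are read off from $J$ without induction on the dimension.
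\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field $k$. Fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of it. For an ideal $J$ write $\mathrm R(J)=A[Jt]$ and $\mathrm R'(J)=A[Jt,t^{-1}]$, and set
$$R=\mathrm R(I),\quad R'=\mathrm R'(I),\quad G=R'/t^{-1}R',\quad T=\mathrm R(Q),\quad B=T/\m T.$$
The Sally module, defined by W.~V.~Vasconcelos \cite{V}, is the finitely generated graded $T$-module
$$S=IR/IT=\bigoplus_{n\geq 1}I^{n+1}/IQ^n.$$
It governs the Hilbert coefficients $\e_i=\e_i(I)$, which are determined by
$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\e_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$

The study of the equality $\e_1=\e_0-\ell_A(A/I)+1$ goes back to J.~Sally; see \cite{RV} for an account in the setting of filtered modules. We recall her result as background only.

\begin{thm}[Sally \cite{S}, Vasconcelos \cite{V}]
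Let $d\geq2$. Then $S\cong B(-1)$ if and only if $\e_1=\e_0-\ell_A(A/I)+1$ and $\e_2\neq0$.
\end{thm}

S.~Goto, K.~Nishida, and K.~Ozeki took up the case $\e_2=0$. Our purpose is to give a simpler proof of their theorem. In its statement $\mu_B$ is the minimal number of generators, $\mathbb I$ is the Buchsbaum invariant, and $\tilde I=\bigcup_{n\geq1}(I^{n+1}:I^n)$ is the Ratliff-Rush closure.

\begin{thm}[{\cite[Theorem 1.2]{GNO1}}]\label{main}
For $d\geq2$, conditions $(1)$--$(4)$ below are equivalent.
\begin{itemize}
\item[$(1)$] $\m S=(0)$, $\rank_BS=1$, and $\mu_B(S)=2$.
\item[$(2)$] $S$ fits into an exact sequence of graded $T$-modules
$$0\to B(-2)\to B(-1)\oplus B(-1)\to S\to0.$$
\item[$(3)$] $\e_1=\e_0-\ell_A(A/I)+1$, $\e_2=0$, and $\depth G\geq d-2$.
\item[$(4)$] $I^3=QI^2$, $\ell_A(I^2/QI)=2$, $\m I^2\subseteq QI$, and $\ell_A(I^3/Q^2I)<2d$.
\end{itemize}
They imply
\begin{itemize}
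\item[(i)] $\depth G=d-2$,
\item[(ii)] $\e_3=-1$ when $d\geq3$,
\item[(iii)] $\e_i=0$ for $4\leq i\leq d$,
\item[(iv)] $\ell_A(I^3/Q^2I)=2d-1$.
\end{itemize}
For $d=2$ they are also equivalent to
\begin{itemize}
\item[$(5)$] $\ell_A(\tilde I/I)=1$ and $\tilde I^2=Q\tilde I$,
\end{itemize}
and they imply that $G$, $R$, and $R'$ are Buchsbaum with $\mathbb I(G)=\mathbb I(R)=\mathbb I(R')=2$.
\end{thm}

The main difficulty is to deduce $I^3=QI^2$ from the equality for $\e_1$. In \cite{GNO1}, Narita's inequality $\e_2\geq0$ \cite{N} is used to identify $S$ with an ideal of $B$. Dimension two is then settled by Rossi's bound on the reduction number \cite{R}, or else by a computation with the relations of $S$ and the Northcott-Huneke theorem for $\tilde I$. Induction on $d$ and the depth comparison of Huckaba and Marley \cite{HM} finish the proof. The sequel \cite{GNO2} obtains $I^3=QI^2$ with no assumption on $\depth G$, and so streamlines the deduction of Theorem \ref{main}. Its proof carries out a similar computation in $d$ variables, inside an induction based on superficial elements and Sally's descent.

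None of these tools is needed here. We show that, unless $S\cong B(-1)$, the module $S$ is an ideal of the polynomial ring $T/IT$ over $A/I$. Factoring one of its linear forms gives $a\in Q$ and $h\in I:\m$ such that $J=I+(h)$ satisfies
$$aJ\subseteq I^2\quad\text{and}\quad I^{n+1}\subseteq JQ^n\ \ (n\geq0).$$
Then $a^2J^2\subseteq I^4\subseteq JQ^3$, and cancelling $a^2$ gives $J^2=QJ$. This works in all dimensions at once, and also yields the description of $S$ in \cite[Theorem 1.2]{GNO2}.

Several ideas are borrowed. Factoriality of $B$ is already exploited in \cite[Theorem 2.4]{GNO1}. An ideal $I+(h)$ of reduction number one occurs in both \cite{GNO1} and \cite{GNO2}, as $\tilde I$ in the course of a proof by contradiction. That such an ideal forces $I^3=QI^2$ is \cite[Proposition 2.6]{GNO2}, and its Rees algebras are compared with $R$ and $R'$ in the proof of \cite[Theorem 3.1]{GNO1}, where $d=2$. What is new, as far as we know, is the direct construction of $J$, which in general differs from $\tilde I$. Everything we need from those two papers is proved below.

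Section 2 contains the construction of $J$ (Theorem \ref{key}) and its consequences. Theorem \ref{main} is deduced in Section 3, and Section 4 gives an example.

The notation above is kept throughout. Depth, local cohomology, and the Buchsbaum property of a graded ring refer to its graded maximal ideal.

\section{Preliminaries}

Since $a_1,\dots,a_d$ is a regular sequence, for each ideal $J\supseteq Q$ the ring
\begin{equation}\label{poly}
T/JT=\bigoplus_{n\geq0}Q^n/JQ^n=(A/J)[X_1,\dots,X_d]\tag{a}
\end{equation}
is a polynomial ring in the images $X_i$ of $a_it$. In particular $B=k[X_1,\dots,X_d]$. Note also that $S/T_+S=\bigoplus_{n\geq1}I^{n+1}/QI^n$. Hence $S=TS_1$ exactly when $I^3=QI^2$, and $S_1\neq(0)$ whenever $S\neq(0)$.

\begin{lem}\label{cancel}
Let $J\supseteq Q$ be an ideal, possibly $A$, and let $b\in Q^r\setminus\m Q^r$ with $r\geq 0$. Then $JQ^{n+r}:b=JQ^n$ for all $n\geq0$.
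\end{lem}

\begin{proof}
A polynomial with a unit among its coefficients is a nonzerodivisor. So, by \eqref{poly}, multiplication by $bt^r$ is injective on $T/QT$ and on $T/JT$. Let $bx\in JQ^{n+r}$. If $x\in Q^i\setminus Q^{i+1}$ with $i<n$, injectivity on $T/QT$ gives $bx\notin Q^{i+r+1}$, a contradiction. Thus $x\in Q^n$, and injectivity on $T/JT$ gives $x\in JQ^n$. The other inclusion is clear.
\end{proof}

The next proposition is well known (\cite{V}, \cite[Proposition 2.2]{GNO1}). Lemma \ref{cancel} shortens its proof.

\begin{prop}\label{basic}
The Sally module has these properties.
\begin{itemize}
\item[$(1)$] If $\m S=(0)$, then $S$ is torsionfree over $B$.
\item[$(2)$] For all $n\geq0$,
$$\ell_A(A/I^{n+1})=\e_0\binom{n+d}{d}-(\e_0-\ell_A(A/I))\binom{n+d-1}{d-1}-\ell_A(S_n).$$
\item[$(3)$] $\e_1=\e_0-\ell_A(A/I)+1$ holds precisely when $\m S=(0)$ and $\rank_BS=1$.
\end{itemize}
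\end{prop}

\begin{proof}
(1) Put $\p=\m T$. By Lemma \ref{cancel} with $J=I$, homogeneous elements of $T\setminus\p$ are nonzerodivisors on $S$. The associated primes of $S$ are graded, so they lie in $\p$. Thus $S\to S_\p$ is always injective, which gives (1).

(2) The left side is $\ell_A(A/Q^{n+1})-\ell_A(IQ^n/Q^{n+1})-\ell_A(S_n)$. Now use \eqref{poly} and $\e_0=\ell_A(A/Q)$.

(3) A power of $\m$ kills $S$, as $S$ is finitely generated and each $S_n$ has finite length. So the coefficient of $\binom{n+d-1}{d-1}$ in the Hilbert polynomial of $S$ is $\sum_i\rank_B(\m^iS/\m^{i+1}S)=\ell_{T_\p}(S_\p)$. By (2) this length equals $\e_1-\e_0+\ell_A(A/I)$. If it is $1$, then $\m$ kills $S_\p$ and therefore $S$. Whenever $\m S=(0)$, it equals $\rank_BS$.
\end{proof}

We come to the central step.

\begin{thm}\label{key}
Assume that $\m S=(0)$, $\rank_BS=1$, and $S\not\cong B(-1)$. Then there is an $\m$-primary ideal $J\supseteq I$ with $\ell_A(J/I)=1$ and $J^2=QJ$.
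\end{thm}

\begin{proof}
For $K=Q$ or $I$, let $F(K)$ be the annihilator of $\m$ in $T/KT$. By \eqref{poly} it consists of the polynomials with coefficients in $(K:\m)/K$, so it is a free $B$-module with a basis in degree $0$.

We first show that $S\subseteq F(I)$. For $n\geq1$ we have $a_1I^{n+1}\subseteq Q^n$ because $\m S=(0)$, and so $I^{n+1}\subseteq Q^{n-1}$ by Lemma \ref{cancel}. The resulting maps $I^{n+1}/IQ^n\to Q^{n-1}/Q^n$ form a graded $B$-linear map
$$\varphi:S\to F(Q)(-1).$$
If $\varphi\neq0$, one of its coordinates is a nonzero graded map $S\to B(-1)$. That map is injective because $S$ is torsionfree of rank one, and then surjective because $S_1\neq(0)$. This is excluded, so $\varphi=0$. Hence $I^{n+1}\subseteq Q^n$ for all $n$, that is, $IR\subseteq T$. Therefore $S=IR/IT\subseteq F(I)$.

Take $0\neq s\in S_1$ and write $s=fv$, where $f\in B$ is the greatest common divisor of the coordinates of $s$ in $F(I)$. Since $S$ has rank one, each of its elements is a multiple of $v$ by a fraction of $B$. In lowest terms, the denominator of this fraction divides all coordinates of $v$, so it is a unit. Thus
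$$fv\in S\subseteq Bv.$$
If $f$ were constant, we would have $S=Bs\cong B(-1)$. So $f$ is a linear form and $v$ has degree $0$. In other words, $f$ is the class of $at$ for some $a\in Q\setminus\m Q$, and $v$ is the class of some $h\in(I:\m)\setminus I$.

Put $J=I+(h)$. Then $\ell_A(J/I)=1$ and $Bv=JT/IT$, and the last display says that
$$aJ\subseteq I^2\quad\text{and}\quad I^{n+1}\subseteq JQ^n\ \ (n\geq0).$$
Hence $a^2J^2\subseteq I^4\subseteq JQ^3$. Cancelling $a$ twice by Lemma \ref{cancel}, we get $J^2=QJ$. In particular $J\neq A$.
\end{proof}

Recall that a Noetherian local ring $(D,\n)$ is Buchsbaum if the colength minus the multiplicity has the same value $\mathbb I(D)$ for all parameter ideals. Then $D/uD$ is Buchsbaum with the same invariant for every nonzerodivisor $u\in\n$, since lifting a system of parameters and adjoining $u$ changes neither number. We quote two standard results, both of which are also used in \cite{GNO1}.

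\begin{itemize}
\item[(F1)] (\cite{VV}, \cite{GS}) If $J\supseteq Q$ is $\m$-primary, $J^2=QJ$, and $d\geq2$, then $\mathrm R'(J)$ and $\mathrm R(J)$ are Cohen-Macaulay rings of dimension $d+1$.
\item[(F2)] (\cite[Chapter I, \S2]{SV}) Let $r<s=\dim D$. If $\rmH^i_\n(D)=(0)$ for $i\neq r,s$ and $\n\rmH^r_\n(D)=(0)$, then $D$ is Buchsbaum and $\mathbb I(D)=\binom{s-1}{r}\ell_D(\rmH^r_\n(D))$.
\end{itemize}

\begin{cor}[cf.\ \cite{GNO2}]\label{structure}
Assume that $\e_1=\e_0-\ell_A(A/I)+1$, and put $c=\ell_A(I^2/QI)$.
\begin{itemize}
\item[$(1)$] $I^3=QI^2$, $1\leq c\leq d$, and $S$ is isomorphic, as a graded module, to an ideal $\fka$ of $B$ generated by $c$ independent linear forms.
\item[$(2)$] For $2\leq i\leq d$, we have $\e_i=(-1)^{i}$ if $i=c+1$, and $\e_i=0$ otherwise.
\item[$(3)$] If $c\geq2$, then $\depth G=d-c$.
\item[$(4)$] If $c=d\geq2$, then $\ell_A(\tilde I/I)=1$ and $\tilde I^2=Q\tilde I$, and $G$, $R$, $R'$ are Buchsbaum with invariant $d$.
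\end{itemize}
\end{cor}

\begin{proof}
(1) By Proposition \ref{basic} (3), $\m S=(0)$ and $\rank_BS=1$. If $S\cong B(-1)$, take $\fka=(X_1)$. Otherwise let $J=I+(h)$ be given by Theorem \ref{key}. Then $I^{n+1}\subseteq J^{n+1}=JQ^n$, so $S\subseteq JT/IT$, and $JT/IT\cong B$ by \eqref{poly}. This identifies $S$ with a nonzero graded ideal $\fka$ such that
\begin{equation}\label{coker}
B/\fka\cong JT/IR=\bigoplus_{n\geq0}J^{n+1}/I^{n+1}.\tag{b}
\end{equation}
Put $\q=Q\cap(I^2:h)$. From $QI\subseteq I^2\subseteq QI+Qh$ we get $I^2=QI+\q h=QI+\q J$. Therefore
$$I^3\subseteq QI^2+\q J^2=QI^2+Q\q J=QI^2.$$
So $\fka$ is generated by $\fka_1\cong I^2/QI$.

(2) By (1) and Proposition \ref{basic} (2),
$$\ell_A(A/I^{n+1})=\e_0\binom{n+d}{d}-\e_1\binom{n+d-1}{d-1}+\dim_k[B/\fka]_n.$$
For $n\geq1$ the last term is $\binom{n+d-c-1}{d-c-1}$ if $c<d$, and $0$ if $c=d$.

(3) As $c\geq2$, we have $S\not\cong B(-1)$, so $J$ is defined. Put $C=\bigoplus_{n\geq1}J^n/I^n$ and consider the exact sequences
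\begin{equation}\label{rees}
0\to R'\to\mathrm R'(J)\to C\to0,\qquad 0\to R\to\mathrm R(J)\to C\to0\tag{c}
\end{equation}
of finitely generated modules over $R'$ and $R$, respectively. The middle terms have depth $d+1$ by (F1). By \eqref{coker}, $C\cong(B/\fka)(-1)$ over $T$, so $d-c$ suitable elements of $Qt$ form a $C$-regular sequence with quotient of length one. Hence $\depth_{R'}C=d-c$. The depth lemma gives $\depth R'=d-c+1$, and so $G=R'/t^{-1}R'$ has depth $d-c$.

(4) Now $C=C_1$ has length one. In particular $JI\subseteq J^2=I^2$, so $J\subseteq\tilde I$. Conversely, if $xI^n\subseteq I^{n+1}$, then $a_1^nx\in JQ^n$, and $x\in J$ by Lemma \ref{cancel}. Thus $\tilde I=J$, which proves the assertions on $\tilde I$.

By \eqref{rees}, for both $R$ and $R'$ the only nonzero local cohomology module $\rmH^i$ with $i\leq d$ is $\rmH^1\cong C$. By (F2) these rings are Buchsbaum with invariant $\binom d1=d$, and the same then holds for $G=R'/t^{-1}R'$.
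\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to recognize each condition as the case $c=2$ of Corollary \ref{structure}.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(3)$ Proposition \ref{basic} (3) gives the equality for $\e_1$, so Corollary \ref{structure} applies, with $c=\mu_B(S)=2$. It yields $\e_2=0$ and assertions (i), (ii), (iii). For $d=2$ it also yields (5) and the Buchsbaum assertions.

$(3)\Rightarrow(2)$ Apply Corollary \ref{structure}. If $c=1$, then $\e_2=1$; so $c\geq2$. Then $d-c=\depth G\geq d-2$ forces $c=2$. The Koszul complex on the two linear generators of $\fka$ is the required sequence.

$(2)\Rightarrow(4)$ The sequence shows that $S=TS_1$, $\m S=(0)$, $\ell_A(S_1)=2$, and $\ell_A(S_2)=2d-1$. This gives (4) as well as (iv).

$(4)\Rightarrow(1)$ Here $S=TS_1$ and $S_1\cong k^2$. So $\m S=(0)$, $\mu_B(S)=2$, and there is a graded surjection $B(-1)^2\to S$. Its kernel is nonzero since $\ell_A(S_2)<2d$, whence $\rank_BS\leq1$. Equality holds because $S$ is nonzero and, by Proposition \ref{basic} (1), torsionfree.

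$(5)\Rightarrow(3)$ Let $d=2$. For $n\gg0$ we have $\tilde I=I^{n+1}:I^n$, and therefore
$$\tilde IQ^n\subseteq I^{n+1}\subseteq\tilde I^{n+1}=\tilde IQ^n.$$
So $S_n=\tilde IQ^n/IQ^n$, which has length $n+1$ by \eqref{poly}. Proposition \ref{basic} (2) now gives $\e_1=\e_0-\ell_A(A/I)+1$ and $\e_2=0$. The condition on $\depth G$ is vacuous.
\end{proof}

\section{An example}

We describe $J$ for the ideals of \cite[Example 3.2]{GNO1}. They show why $\tilde I$ cannot take the place of $J$ when $d>2$.

\begin{ex}
Let $A=k[[x,y,z_3,\dots,z_d]]$ with $d\geq2$, and put
$$Q=(x^4,y^4,z_3,\dots,z_d),\qquad I=Q+(x^3y,xy^3),\qquad h=x^2y^2.$$
The ideal $J=I+(h)=(x,y)^4+(z_3,\dots,z_d)$ satisfies $\ell_A(J/I)=1$ and $J^2=QJ$. Hence $S\subseteq JT/IT\cong B$. We have
$$x^4h=(x^3y)^2,\qquad y^4h=(xy^3)^2,\qquad z_i^nh\notin I^{n+1}\ \ (n\geq0).$$
Since $I^2$ is a monomial ideal, $S_1$ corresponds to $kX_1+kX_2$. Thus $S$ has rank one, $S\cong(X_1,X_2)B$ by Corollary \ref{structure}, and the conditions of Theorem \ref{main} hold. Lemma \ref{cancel} gives $I\subseteq\tilde I\subseteq J$ as before. For $d=2$ we have $\tilde I=J$. For $d\geq3$ the last relation displayed shows that $h\notin\tilde I$, so $\tilde I=I\neq J$.
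\end{ex}

\end{document}
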